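\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\HH{\mathrm H}
\newcommand\bH{\mathbf H}
\newcommand\LL{\mathcal L}
\newcommand\e{\mathfrak e}
\newcommand\Kbar{\overline K}
\newcommand\red{\mathrm{red}}
\newcommand\sym{\mathrm{sym}}
\newcommand\val{\mathrm{val}}
\newcommand\Scut{S^{\mathrm{cut}}}
\newcommand\Ssep{S^{\mathrm{sep}}}
\newcommand\Lapl{\nabla^2}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The image of the local unipotent Kummer map}
\author{Claude}
\date{Autonomous unpublished manuscript}

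\begin{document}

\begin{abstract}
Let $X$ be a hyperbolic curve over a $p$-adic field and let $\ell\neq p$. Betts and Dogra showed that the coordinates of the $\Q_\ell$-pro-unipotent Kummer map of $X$ are piecewise polynomial functions on the reduction graph. We determine exactly which functions occur, in every weight and for every reduction type. This identifies the Zariski closure of the image as a scheme and settles their closed immersion conjecture. The conjecture is false as stated, but holds from weight four onwards once Kirchhoff's law is imposed at the vertices of genus zero, and we list all failures in weight three. We also show that a cohomology class lies in the Zariski closure if and only if it comes from a section of the geometrically pro-$\ell$ fundamental group over a finite extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The coordinates of the Kummer map}

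Let $K$ be a finite extension of $\Q_p$, let $\ell\neq p$ be a prime, and let $X/K$ be a smooth geometrically connected hyperbolic curve with a point $b\in X(K)$. Write $\Pi$ for the pro-$\ell$ fundamental group of $X_{\Kbar}$. Each point of $X(K)$ splits the geometrically pro-$\ell$ homotopy exact sequence
\begin{equation}\label{eq:homotopy}
1\to\Pi\to E\to G_K\to1.
\end{equation}
Passing from $\Pi$ to its $\Q_\ell$-Mal\u cev completion $U$ and letting the base field grow, one obtains the \emph{unipotent Kummer map}
\[
j\colon X(\Kbar)\to\bH:=\varinjlim_L\HH^1(G_L,U).
\]
Its image supplies the local conditions away from $\ell$ in the Chabauty--Kim method \cite{Kim}.

Kim and Tamagawa \cite{KT} proved that $j$ is locally constant on $X(K)$. Much more was proved by Betts and Dogra \cite{BD}. They showed that $\bH=\prod_{n>0}\bH_n$ is a graded vector space, whose truncation $\bH_{\leq n}$ is the cohomology of the weight quotient $U/W_{-n-1}$. Their main theorem \cite[Theorem~1.1.2]{BD} says that $j$ factors through the reduction map $\red\colon X(\Kbar)\to\Gamma$ to the stable reduction graph, and that its components are the potentials of a recursively defined sequence of measures on $\Gamma$. From this they deduced a relative Oda--Tamagawa criterion: the class of $x$ in $\bH_{\leq3}$ determines $\red(x)$. Local constancy and the structure of the cohomology have since been studied in higher dimension and for $\ell=p$ \cite{B1,BL}.

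The recursion of \cite{BD} takes place in a large Lie algebra, and does not say which functions on $\Gamma$ it produces. In weight $2$ the answer is implicit in \cite[Lemma~10.1.1]{BD}; to our knowledge it was not known in any higher weight. Our main theorem gives the answer in all weights.

We count the half-edges of $\Gamma$ among its edges. For an oriented edge $e$, let $e^*\in\HH^1(\Gamma,\Q)$ send a cycle to the multiplicity of $e$ in it. We call $e$ \emph{separating} if $e^*=0$, that is, if $e$ is a bridge or a half-edge. A \emph{piecewise polynomial function} is a continuous function $f$ on $\Gamma$, rational at vertices, whose restriction $f_e$ to each oriented edge is a polynomial over $\Q$ in the arc length $s$.

\begin{definition}[Kirchhoff functions]
Let $R$ be the $\Q$-algebra of piecewise polynomial functions whose outgoing slopes sum to zero at each vertex of genus $0$. For $n\geq2$, let $R_n$ consist of those $f\in R$ such that:
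\begin{itemize}
\item if $e$ is non-separating, then $\deg f_e\leq n$ and the coefficient of $s^n$ in $f_e$ depends only on $e^*$;
\item if $e$ is separating, then $\deg f_e\leq n/2$.
\end{itemize}
Let $P_n\subseteq R_n$ be the subspace of functions of degree $\leq1$ on all separating edges. Thus $P_2=R_2$ and $P_3=R_3$.
\end{definition}

We grade the ring of polynomial functions on $\bH$ by giving weight $n$ to the linear forms on $\bH_n$.

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item The functions $F\circ j$, for $F$ affine-linear on $\bH_{\leq n}$, are exactly the functions $f\circ\red$ with $f\in P_n\otimes\Q_\ell$.
\item The functions $F\circ j$, for $F$ a polynomial of weight $\leq n$ on $\bH$, are exactly the functions $f\circ\red$ with $f\in R_n\otimes\Q_\ell$. Moreover $F$ can always be chosen to factor through $\bH_{\leq4}$.
\end{enumerate}
\end{theorem}

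So, up to an injective affine-linear map, the Kummer map in weights $\leq n$ is given by any basis of $P_n$ modulo constants.

\begin{remark}\label{rmk:hilbert}
Let $m$ and $m'$ be the numbers of non-separating and separating edges of $\Gamma$. Let $d$ be the total number of cusps, vertices of positive genus, and non-zero classes $e^*$ up to sign. The proof shows that the affine span of the image of $j$ in $\bH_{\leq n}$ has dimension $d-1+(n-2)m$, and that the weight filtration on the coordinate ring of the Zariski closure of the image has Hilbert series
\[
1+(d-1)t^2+\frac{mt^3}{1-t}+\frac{m't^4}{1-t^2}.
\]
Hilbert series of this kind are the input to the effective Chabauty--Kim method of \cite{B2}.
\end{remark}

\subsection{The closed immersion conjecture}

Let $\A(\Gamma)$ be the affine curve obtained by extending each edge of $\Gamma$ to an affine line and gluing these lines at the vertices. Its coordinate ring is the ring of all piecewise polynomial functions. Betts and Dogra conjectured the following strengthening of their criterion \cite[Remarks~10.0.2 and~11.0.2]{BD}: for every $n\geq3$, the Kummer map in weights $\leq n$ extends to a closed immersion of $\A(\Gamma)$.

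Put $\A^\flat(\Gamma)=\operatorname{Spec}R$. Functions in $R$ take arbitrary values at the vertices, and $R$ contains every function vanishing to second order at the vertices of genus $0$. Hence $\A(\Gamma)\to\A^\flat(\Gamma)$ is bijective, and is an isomorphism except at those vertices, where it lowers the dimension of the tangent space by one.

\begin{definition}[Exceptional circles]
A simple closed curve in $\Gamma$, of length $L$, is \emph{exceptional} if it has either one vertex or two antipodal vertices, and each of these has genus $0$, has valence $3$, and has a separating third edge. For each such vertex, orient the third edge away from the circle and take the point $s=-L/8$ on its line in $\A(\Gamma)$. If there is only one vertex, take also the midpoint of the loop. The two points so obtained form an \emph{exceptional pair}.
\end{definition}

\begin{theorem}[The Zariski closure of the image]\label{thm:closure}
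Let $Z_n\subseteq\bH_{\leq n}$ be the Zariski closure of the image of $X(\Kbar)$.
\begin{enumerate}
\item For $4\leq n\leq\infty$, the Kummer map extends to an isomorphism $\A^\flat(\Gamma)_{\Q_\ell}\xrightarrow{\sim}Z_n$.
\item The scheme $Z_3$ is obtained from $\A^\flat(\Gamma)_{\Q_\ell}$ by gluing each exceptional pair to an ordinary node.
\end{enumerate}
In particular, for any $n\geq3$, the map $\A(\Gamma)_{\Q_\ell}\to\bH_{\leq n}$ is a closed immersion if and only if every vertex has positive genus. It is injective unless $n=3$ and $\Gamma$ has an exceptional circle.
\end{theorem}

\begin{example}
Let $X$ be a once-punctured Tate curve whose loop has length $1$. In suitable coordinates the Kummer map in weights $\leq3$ is
\[
s\mapsto\bigl(s(s-1),\,s(s-1)(2s-1)\bigr)\ \text{on the loop},\qquad s\mapsto(2s,0)\ \text{on the half-edge}.
\]
The line meets the nodal cubic again at $(-1/4,0)$. So the conjecture fails for $n=3$, whatever scheme structure is used at the vertices. Exceptional circles occur in every genus $g\geq1$, and weight $4$ is optimal in each.
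\end{example}

Every exceptional pair contains a point outside $\Gamma$. Thus Theorem~\ref{thm:closure} contains the injectivity of $\Gamma\to\bH_{\leq3}$ on rational points proved in \cite[\S10]{BD}, which we do not use. It also determines the local condition $j(X(K))^{\mathrm{Zar}}$ in the refined Selmer schemes of \cite[Definition~1.2.2]{BD}: from weight $4$ onwards, it is the closure of $\red(X(K))$ in $\A^\flat(\Gamma)_{\Q_\ell}$.

\subsection{An Oda--Tamagawa criterion for Galois sections}

Most points of the Zariski closure do not come from points of $X$. They nevertheless have an exact arithmetic description.

\begin{theorem}\label{thm:sections}
A class $\xi\in\bH$ lies in the Zariski closure of $j(X(\Kbar))$ if and only if it is the class of a section of \eqref{eq:homotopy} over some finite extension of $K$.
\end{theorem}

This integrality condition cannot be seen at any finite level, since a cocycle with values in $(U/W_{-n-1})(\Q_\ell)$ always sends an open subgroup of $G_K$ into the image of $\Pi$. Combining Theorems~\ref{thm:closure} and~\ref{thm:sections} extends the criterion of \cite{BD} from points to sections.

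\begin{corollary}
If two sections of \eqref{eq:homotopy} have the same class in $\HH^1(G_K,U/W_{-5})$, then they have the same class in $\HH^1(G_K,U)$. The same assertion with $W_{-4}$ in place of $W_{-5}$ holds over all finite extensions of $K$ if and only if $\Gamma$ has no exceptional circle.
\end{corollary}

For the full profinite fundamental group, Pop and Stix \cite{PS} showed that every section fixes a valuation, and a proof that every section for a proper curve comes from a point has been announced in \cite{OAI}. The pro-$\ell$ situation is different: by Theorem~\ref{thm:sections}, sections fill out the whole line attached to each edge.

\subsection{Overview of proofs and sections}

In Section~\ref{s:graph} we attach to $f\in R_n$ a \emph{symbol}, which records the jumps of the $(n-1)$st derivative of $f$ between edges with the same class $e^*$. In Section~\ref{s:coords} we compute the symbol of the Kummer map from the differential equation of \cite{BD}, and show that its entries are linearly independent. This gives Theorem~\ref{thm:main}. Section~\ref{s:three} determines the subalgebra generated in weights $\leq3$ and proves Theorem~\ref{thm:closure}. Section~\ref{s:sections} proves Theorem~\ref{thm:sections}, using fixed point arguments that go back to Hoshi--Mochizuki and Nakamura.

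\subsection*{Notation and conventions}

The valuation $\val$ on $\Kbar$ is normalised on $K$, and the residue field $k$ of $K$ has $q$ elements. The graph $\Gamma$ is never subdivided, so its vertices of genus $0$ have valence $\geq3$. We write $l(e)$ for the length of an edge, and regard a cusp of $X$ as the point at infinity of its half-edge. The image of $\red$ is the set of rational points of $\Gamma$, so $R\otimes\Q_\ell$ embeds in the ring of functions on $X(\Kbar)$. Homology of graphs has coefficients in $\Q$ unless otherwise indicated. ``Weight $n$'' refers to $\mathrm{gr}^W_{-n}$. The restriction maps $\HH^1(G_L,U)\to\bH$ are injective, also modulo $W_{-n-1}$ \cite[Lemma~2.1.3]{BD}.

\section{Kirchhoff functions on a stable graph}\label{s:graph}

This section is purely combinatorial. Its purpose is to describe the successive quotients $R_n/R_{n-1}$ and their products.

\subsection{Cut systems and sites}

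A \emph{cut system} $\e$ is an equivalence class of non-separating edges under the relation $e^*=\pm e'^*$; these are the maximal cut systems of \cite{AMO} and \cite[\S9.4]{BD}. We orient the edges of each $\e$ so that they have the same class $\e^*$, and write $l(\e)$ for their total length. Removing the open edges of $\e$ leaves a graph $\Gamma\setminus\e$.

A \emph{site} is a cut system, a vertex of positive genus, or a cusp. Each site $c$ carries a probability measure $\nu_c$, namely normalised arc length or a Dirac mass.

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item Distinct cut systems have non-proportional classes.
\item If $\e$ has $r$ edges, then these and the components of $\Gamma\setminus\e$ can be labelled $e_i$ and $C_i$, for $i\in\Z/r$, so that $e_i$ runs from $C_{i-1}$ to $C_i$.
\item Every site other than $\e$ lies in a single component of $\Gamma\setminus\e$. Every site lies on a single side of each separating edge.
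\item A compact subtree whose vertices have genus $0$ meets at least three ends of edges outside it. Each component of $\Gamma\setminus\e$, and each side of a separating edge, contains a site.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), evaluate both classes on a simple closed curve through an edge of one of the systems; the values lie in $\{0,\pm1\}$.

For (2), the space $\HH_1(\Gamma\setminus\e)=\ker\e^*$ has codimension one, so $\Gamma\setminus\e$ has $r$ components by an Euler characteristic count. Contracting them gives a connected graph with $r$ vertices and $r$ edges in which the sum of all edges is a cycle. This is a coherently oriented $r$-gon.

For (3), a simple closed curve through one edge of a cut system $\e'$ contains all of $\e'$ and no separating edge. If $\e'\neq\e$, then $\e'^*$ is non-zero on $\ker\e^*$ by (1), so there is such a curve in $\Gamma\setminus\e$.

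For (4), a tree with $a$ vertices of valence $\geq3$ meets at least $3a-2(a-1)\geq3$ outside ends. By (3), a component or side with no site would be such a tree, but it meets at most two outside ends.
\end{proof}

For a piecewise polynomial function $f$ which is affine on half-edges, the \emph{Laplacian} $\Lapl f$ is the measure with density $-f_e''$ on each edge, with mass at each vertex equal to minus the sum of the outgoing slopes, and with mass $f_e'$ at the cusp of a half-edge $e$. The operator $\Lapl$ has kernel $\Q$, and its image consists of all piecewise polynomial measures of total mass zero \cite[Lemma~7.2.5]{BD}. It therefore gives an isomorphism
\begin{equation}\label{eq:R2}
\Lapl\colon R_2/\Q\xrightarrow{\ \sim\ }\Bigl\{\sum_ca_c\nu_c:a_c\in\Q,\ \sum_ca_c=0\Bigr\}.
\end{equation}
The mass of $\Lapl f$ on a subgraph is minus the sum of the slopes of $f$ along the edges leaving it. In particular, the slope of $f\in R_2$ on a separating edge is the mass of $\Lapl f$ on the side to which the edge points.

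\subsection{Symbols}

\begin{definition}
Let $f\in R_n$, and label a cut system $\e$ as in Lemma~\ref{lem:cuts}. Write $f_{e_i}=\lambda_\e(f)s^n+a_is^{n-1}+\cdots$, and put
\begin{equation}\label{eq:jump}
J_{C_i}(f):=\frac{f_{e_i}^{(n-1)}(l(e_i))-f_{e_{i+1}}^{(n-1)}(0)}{(n-1)!}=n\,l(e_i)\lambda_\e(f)+a_i-a_{i+1}.
\end{equation}
Let $S_\e$ be the vector space with basis the symbols $[C_i]$, and set $J_\e(f)=\sum_iJ_{C_i}(f)[C_i]$. The dependence of $\lambda_\e$ and $J_\e$ on $n$ is left implicit.

Let $\Scut=\bigoplus_\e S_\e$, and let $\Ssep$ have as a basis the separating edges, each with a fixed orientation. Put $S_n=\Scut$ for odd $n$ and $S_n=\Scut\oplus\Ssep$ for even $n$. The \emph{symbol} $\sym_n(f)\in S_n$ consists of the vectors $J_\e(f)$ and, for even $n$, the coefficients of $s^{n/2}$ on the separating edges.
\end{definition}

\begin{lemma}\label{lem:symbol}
Let $f\in R_n$ and $g\in R_{n'}$.
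\begin{enumerate}
\item The coordinates of $J_\e(f)$ sum to $n\,l(\e)\lambda_\e(f)$. If $n=2$, then $J_C(f)=(\Lapl f)(C)$.
\item For $n\geq3$, the kernel of $\sym_n$ is $R_{n-1}$.
\item We have $fg\in R_{n+n'}$ and $J_\e(fg)=\lambda_\e(g)J_\e(f)+\lambda_\e(f)J_\e(g)$.
\item If $\lambda_\e(g)\neq0$, then $J_\e(fg)$ is the image of $J_\e(f)$ under an automorphism of $S_\e$ depending only on $g$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are read off from \eqref{eq:jump}. By (1), the equation $J_\e(f)=0$ says that $\lambda_\e(f)=0$ and that all the $a_i$ are equal, which gives (2). The map in (4) is $w\mapsto\lambda_\e(g)w+\frac{|w|}{n\,l(\e)}J_\e(g)$, where $|w|$ is the sum of the coordinates of $w$. It multiplies $|w|$ by $\lambda_\e(g)(n+n')/n$, and acts by $\lambda_\e(g)$ on the subspace $|w|=0$.
\end{proof}

By \eqref{eq:R2} and Lemma~\ref{lem:cuts}(4), each $\lambda_\e$ and each slope on a separating edge is a non-zero linear form on $R_2$. We fix $u\in R_2$ on which none of them vanishes. Multiplication by $u$ then acts on symbols through isomorphisms
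\begin{equation}\label{eq:u}
u\colon S_n\xrightarrow{\ \sim\ }S_{n+2}.
\end{equation}

\begin{lemma}\label{lem:sep}
The symbols of the products $fg$, for $f,g\in R_2$, span $S_4/\Scut=\Ssep$.
\end{lemma}

\begin{proof}
Fix a separating edge $e$. On each side of $e$ there are sites $c,c'$, possibly equal, such that no other separating edge separates both of them from $e$. Indeed, delete all separating edges, and consider the component at that end of $e$, which may be a cusp. If it contains a site, take $c=c'$ to be that site. Otherwise it is a single vertex of genus $0$, and we take $c$ and $c'$ beyond two other edges at this vertex.

Call these sites $c_\pm,c'_\pm$ according to the side, and solve $\Lapl f=\nu_{c_+}-\nu_{c_-}$ and $\Lapl g=\nu_{c'_+}-\nu_{c'_-}$. Then $e$ is the only separating edge on which both $f$ and $g$ have non-zero slope.
\end{proof}

\section{Computing the coordinates of the Kummer map}\label{s:coords}

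We now show that the Kummer map realises every symbol in $\Scut$, and deduce Theorem~\ref{thm:main}.

\subsection{The differential equation}

Let $\mathring\LL$ be the free bigraded Lie algebra over $\Q$ on the following generators:
\begin{itemize}
\item $\HH^1(\Gamma)$ in bidegree $(1,0)$ and $\HH_1(\Gamma)$ in bidegree $(1,2)$;
\item elements $\beta_{v,i},\beta'_{v,i}$ in bidegree $(1,1)$, for each vertex $v$ and $1\leq i\leq g(v)$;
\item an element $\omega_c$ in bidegree $(2,2)$ for each cusp $c$.
\end{itemize}
The first degree is the weight. Let $N\colon\HH^1(\Gamma)\to\HH_1(\Gamma)$ be the isomorphism defined by the cycle pairing $\sum_\e l(\e)\,\e^*\otimes\e^*$. For the remaining sites put
\[
\omega_v=\sum_i[\beta'_{v,i},\beta_{v,i}],\qquad\omega_\e=l(\e)[N\e^*,\e^*].
\]
The sum $\omega=\sum_c\omega_c$ over all sites is the surface relation of \cite[Construction~5.0.1]{BD}. Set $\LL=\mathring\LL/(\omega)$, with weight $n$ part $\LL_n$. The tensor algebra on $\HH^1(\Gamma)$ acts on both Lie algebras by the adjoint action, which we denote by a dot.

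We use the main theorem of Betts and Dogra in the following form. It collects Theorem~6.1.1, Remark~8.0.3, Corollary~8.1.2 and Propositions~8.1.3 and~8.1.4 of \cite{BD}.

\begin{theorem}[Betts--Dogra]\label{thm:BD}
There are linear injections $\bH_n\hookrightarrow\LL_n\otimes\Q_\ell$ and piecewise polynomial $\LL_n$-valued functions $j_n$ on $\Gamma$ such that the $n$th component of $j$ is $j_n\circ\red$. We have $j_0=j_1=0$, and for $n\geq2$:
\begin{enumerate}
\item $j_n$ has degree $\leq n$ on every edge, and degree $\leq1$ on separating edges;
\item the outgoing slopes of $j_n$ at a vertex $v$ sum to $-\omega_v$ if $n=2$ and $g(v)>0$, and to $0$ otherwise; the slope of $j_2$ towards a cusp $c$ is $\omega_c$;
\item on an edge $e$, the function
\[
j_n''-2e^*\cdot j_{n-1}'+(e^*)^{\otimes2}\cdot j_{n-2}
\]
is a constant depending only on $n$ and $e^*$, equal to $[e^*,Ne^*]$ if $n=2$.
\end{enumerate}
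\end{theorem}

Differentiating (3) $n-2$ times shows inductively that $j_n^{(n)}$ depends only on $e^*$. Hence $j_n\in P_n\otimes\LL_n$. In weight $2$ we have
\begin{equation}\label{eq:mu2}
\Lapl j_2=\sum_c\omega_c\,\nu_c.
\end{equation}

\begin{lemma}\label{lem:jsymbol}
For $n\geq2$ and a component $C$ of $\Gamma\setminus\e$, we have
\[
J_C(j_n)=\frac1{(n-2)!}\,(\e^*)^{\otimes(n-2)}\cdot\sum_{c\subseteq C}\omega_c.
\]
\end{lemma}

\begin{proof}
Put $D_n=(n-1)!\,J_C(j_n)$ and $D_1=0$. By \eqref{eq:mu2}, $D_2=\sum_{c\subseteq C}\omega_c$. For $n\geq3$, differentiate the equation in Theorem~\ref{thm:BD}(3) $n-3$ times. Evaluate at the end of the edge of $\e$ entering $C$ and at the start of the edge leaving $C$, and subtract. The constants cancel, leaving
\[
D_n=2\e^*\cdot D_{n-1}-(\e^*)^{\otimes2}\cdot D_{n-2}.
\]
The solution is $D_n=(n-1)(\e^*)^{\otimes(n-2)}\cdot D_2$.
\end{proof}

\subsection{Linear independence}

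The case $r=0$ of the next lemma appears in the proof of \cite[Lemma~10.1.1]{BD}, and the use of Menger's theorem follows \cite[Lemma~9.4.6]{BD}.

\begin{lemma}\label{lem:free}
Let $r\geq0$, and let $\Phi_c\in\HH^1(\Gamma)^{\otimes r}$ be given for each site $c$. Then $\sum_c\Phi_c\cdot\omega_c=0$ in $\LL$ if and only if all the $\Phi_c$ are equal.
\end{lemma}

\begin{proof}
All generators outside $\HH^1(\Gamma)$ have positive second degree, so the part of the ideal $(\omega)$ in bidegree $(r+2,2)$ is $\HH^1(\Gamma)^{\otimes r}\cdot\omega$. It thus suffices to show that $\sum_c\Phi_c\cdot\omega_c=0$ in $\mathring\LL$ forces every $\Phi_c$ to vanish.

Embed $\mathring\LL$ in the tensor algebra, and discard the words whose last letter lies in $\HH^1(\Gamma)$. This sends $\Phi_c\cdot\omega_c$ to $\Phi_c\otimes\bar\omega_c$, where $\bar\omega_c=\omega_c$ for a vertex or cusp, and $\bar\omega_\e=-l(\e)\,\e^*\otimes N\e^*$. We need the $\bar\omega_c$ to be linearly independent, and for this it is enough that the $\e^*\otimes\e^*$ are.

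Fix $\e$, labelled as in Lemma~\ref{lem:cuts}. No single edge $e'$ of $C_i$ separates the end of $e_i$ from the start of $e_{i+1}$ within $C_i$, as we would then have $e'^*=\pm\e^*$. By Menger's theorem these two vertices are joined by two edge-disjoint paths in $C_i$, possibly of length zero. Concatenating, we obtain cycles $\gamma,\gamma'$ whose common edges are exactly those of $\e$. Then $\gamma\otimes\gamma'$ pairs to $1$ with $\e^*\otimes\e^*$ and to $0$ with the square of every other cut system.
\end{proof}

\begin{proposition}\label{prop:indep}
For $n\geq3$, the elements $J_C(j_n)\in\LL_n$, as $\e$ runs over the cut systems and $C$ over the components of $\Gamma\setminus\e$, are linearly independent.
\end{proposition}

\begin{proof}
Suppose that $\sum_{\e,C}w_\e(C)J_C(j_n)=0$. Regard $w_\e$ as a function on $\Gamma$, equal to zero on the open edges of $\e$. Put $a_\e=(\e^*)^{\otimes(n-2)}$ and
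\[
\Phi=\sum_\e w_\e\,a_\e\colon\Gamma\to\HH^1(\Gamma)^{\otimes(n-2)}.
\]
By Lemma~\ref{lem:cuts}(3), $\Phi$ is constant on each site, and by Lemma~\ref{lem:jsymbol} the relation reads $\sum_c\Phi(c)\cdot\omega_c=0$. So $\Phi$ takes a single value $\Phi_0$ on all sites, by Lemma~\ref{lem:free}.

Let $v$ be an endpoint of an edge of $\e$. On moving from the interior of that edge to $v$, only the function $w_\e$ can change. Therefore
\begin{equation}\label{eq:Phi}
\Phi(v)-\Phi_0=w_\e(v)\,a_\e.
\end{equation}
Let $T$ be the tree of points joined to $v$ by paths in the separating edges. The function $\Phi$ is constant on $T$. If $T$ contains a site, then $\Phi(v)=\Phi_0$. If not, then by Lemma~\ref{lem:cuts}(4) it meets at least three ends of non-separating edges. At most two of these belong to $\e$, since $T$ lies in one component of $\Gamma\setminus\e$. So $T$ meets another cut system $\e'$, and \eqref{eq:Phi} for both systems gives
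\[
\Phi(v)-\Phi_0\in\Q a_\e\cap\Q a_{\e'}=0.
\]
In either case $w_\e(v)=0$. Every component of $\Gamma\setminus\e$ contains such a vertex $v$, so $w_\e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_n\subseteq P_n$ be spanned by $1$ and the coordinates of $j_2,\dots,j_n$. Every linear form on $\bH_r$ extends to $\LL_r\otimes\Q_\ell$, so part (1) asserts that $F_n=P_n$.

The only linear relation among the $\omega_c$ is $\sum_c\omega_c=0$, so $F_2=P_2$ by \eqref{eq:R2} and \eqref{eq:mu2}. Let $n\geq3$ and $f\in P_n$. Then $\sym_n(f)$ lies in $\Scut$, so by Proposition~\ref{prop:indep} there is a linear form $\psi$ on $\LL_n$ with $\sym_n(\psi\circ j_n)=\sym_n(f)$. By Lemma~\ref{lem:symbol}(2), $f-\psi\circ j_n\in P_{n-1}$. Part (1) follows by induction.

By (1) and Lemma~\ref{lem:symbol}(3), polynomials of weight $\leq n$ pull back into $R_n\otimes\Q_\ell$. Conversely, $R_2=P_2$ and $R_3=P_3$. We have just seen that $\sym_n(P_n)=\Scut$ for $n\geq3$. Together with Lemma~\ref{lem:sep}, this shows that $\sym_3$ and $\sym_4$ are surjective and that $R_4=P_4+P_2\cdot P_2$. By \eqref{eq:u}, for every $n\geq3$ the map $\sym_n$ is then surjective and $R_{n+2}=uR_n+R_{n+1}$. Part (2) follows by induction.
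\end{proof}

We have also shown that $R_n/R_{n-1}\cong S_n$ and $P_n/P_{n-1}\cong\Scut$ for $n\geq3$. As $\dim\Scut=m$, $\dim\Ssep=m'$ and $\dim R_2=d$, this proves Remark~\ref{rmk:hilbert}.

\section{The image in weight three}\label{s:three}

By Theorem~\ref{thm:main}, the coordinate ring of $Z_n$ is the subalgebra of $R\otimes\Q_\ell$ generated by $P_n$, and this is the whole ring for $n\geq4$. That proves Theorem~\ref{thm:closure}(1). In this section we compute the subalgebra $R'\subseteq R$ generated by $P_3$.

\subsection{The missing symbols}

Put $S_n'=\sym_n(R'\cap R_n)$. Since $R_2\subseteq R'$, we have
\begin{equation}\label{eq:codim}
\dim R/R'=\sum_{n\geq3}\dim S_n/S_n'.
\end{equation}

\begin{lemma}\label{lem:not4}
We have $S_n'=S_n$ for all $n\geq3$ other than $4$.
\end{lemma}

\begin{proof}
This is clear for $n=3$, so by \eqref{eq:u} only $n=6$ needs proof. Since $\sym_3$ is surjective, there is a $g\in R_3$ with all $\lambda_\e(g)\neq0$. The functions in $gR_3$ have degree $\leq2$ on separating edges, so $\sym_6(gR_3)=\Scut$ by Lemma~\ref{lem:symbol}(4). The functions in $uR_2\cdot R_2$ span $S_6/\Scut$ by Lemma~\ref{lem:sep}.
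\end{proof}

\begin{proposition}\label{prop:four}
For each cut system $\e$, the subspace $S_4'\cap S_\e$ has codimension $\leq1$ in $S_\e$. It is all of $S_\e$ unless the edges of $\e$ form an exceptional circle.
\end{proposition}

\begin{proof}
Call $\e$ \emph{deficient} if $S_\e\not\subseteq S_4'$.

\smallskip\noindent\emph{Step 1: products in weight two.} For a site $c\neq\e$, choose $f_c\in R_2$ with $\Lapl f_c=\nu_c-\nu_\e$. Call two such sites $c,c'$ \emph{transverse} if:
\begin{itemize}
\item no separating edge separates both of them from $\e$; and
\item whenever one of them is a cut system, the other lies in the same component of its complement as $\e$.
\end{itemize}
Let $c,c'$ be transverse, lying in components $C,C'$ of $\Gamma\setminus\e$. We claim that
\begin{equation}\label{eq:transverse}
\sym_4(f_cf_{c'})=\frac{[C]+[C']}{2\,l(\e)}\in S_\e.
\end{equation}
We apply Lemma~\ref{lem:symbol}. The component in $S_\e$ is as stated. On each separating edge, one of the two factors is constant. At a cut system other than $\e,c,c'$, both factors have $\lambda=0$. If $c$ is a cut system, then $J_c(f_{c'})$ and $\lambda_c(f_{c'})$ vanish by transversality, and symmetrically for $c'$. This proves the claim.

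Sites in different components of $\Gamma\setminus\e$ are transverse, since each is joined to $\e$ inside its own component. So $[C]+[C']\in S_4'$ whenever $C\neq C'$. These vectors span $S_\e$ if $\e$ has at least three edges, and a subspace of codimension one otherwise. This proves the first assertion.

Assume from now on that $\e$ is deficient. Then $\e$ has at most two edges, and no basis vector $[C]$ of $S_\e$ lies in $S_4'$.

\smallskip\noindent\emph{Step 2: $\e$ is a circle.} Let $v$ be an endpoint of an edge of $\e$, lying in the component $C$. It has genus $0$, as otherwise $c=c'=v$ in \eqref{eq:transverse} would give $[C]\in S_4'$.

By a \emph{branch} at $v$ we mean a separating edge at $v$, or a cut system other than $\e$ having an edge at $v$. To each branch attach a site in $C$: any site beyond the separating edge, or the cut system itself. By Lemma~\ref{lem:cuts}(3), the sites attached to two different branches are transverse, and would give $[C]\in S_4'$. So there is at most one branch.

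The classes $e^*$ of the edges leaving $v$ sum to zero. By Lemma~\ref{lem:cuts}(1), $\e$ must therefore have two ends at $v$, and by stability there is exactly one branch. As this holds for all $v$, the edges of $\e$ form a circle, which meets each component of $\Gamma\setminus\e$ in a single vertex.

\smallskip\noindent\emph{Step 3: each branch is a separating edge.} Suppose that the branch at $v$ is a cut system $\e_2$, and write $\e_1=\e$. Let $B_i$ be the component of $\Gamma\setminus\e_i$ containing $v$, and put $L_i=l(\e_i)$. Then
\[
\sym_4(f_{\e_2}^2)=[B_1]/L_1+[B_2]/L_2\in S_{\e_1}\oplus S_{\e_2}.
\]
Hence $\e_2$ is also deficient, so is a circle by Step 2.

Parametrise the circle $\e_i$ by $x_i\in[-1,1]$, proportionally to arc length and with both ends at $v$. Put $y_i=x_i^2-1$ and $z_i=x_iy_i$, extended to $\Gamma$ so as to be constant on each component of $\Gamma\setminus\e_i$. The outgoing slopes at $v$ sum to $0$ for $z_i$ and to $-8/L_i$ for $y_i$. Thus $z_i\in P_3$ and $h:=L_1y_1-L_2y_2\in P_2$. Now $y_i$ vanishes on $B_i$ and $B_1\cup B_2=\Gamma$, so $y_1y_2=0$. Using also $z_i^2=y_i^2+y_i^3$, we find
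\[
L_1^3z_1^2-L_2^3z_2^2-h^3+L_2h^2=L_1^2(L_1+L_2)\,y_1^2.
\]
So $y_1^2\in R'\cap R_4$. Its third derivative along $\e$ jumps only at $v$, so its symbol is a non-zero multiple of $[B_1]$. This is a contradiction.

\smallskip\noindent\emph{Step 4: the lengths.} It remains to show that if $\e$ has two edges $e_1,e_2$, then their lengths $l_1,l_2$ are equal. Choose sites $c_i\subseteq C_i$, and $f\in R_2$ with $\Lapl f=\nu_{c_1}-\nu_{c_2}$. This function is affine on $e_1$ and $e_2$ and is not constant on the circle, so after scaling its slopes are $1/l_1$ and $-1/l_2$. Let $g$ equal $s(l_1-s)/l_1$ on $e_1$, equal $-s(l_2-s)/l_2$ on $e_2$, and vanish elsewhere. Then $g\in P_3$.

The product $fg\in R'$ is supported on the circle, and is cubic on $e_i$ with leading coefficient $-l_i^{-2}$. It therefore lies in $R_4$, with symbol $(l_2^{-2}-l_1^{-2})([C_1]-[C_2])$. Since $[C_1]+[C_2]\in S_4'$ and $\e$ is deficient, we conclude that $l_1=l_2$.
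\end{proof}

\subsection{The exceptional pairs}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Part (1) was proved above. Let $\epsilon$ be the number of exceptional circles. By Lemma~\ref{lem:sep}, $S_4'$ surjects onto $\Ssep$, so $\dim S_4/S_4'\leq\epsilon$ by Proposition~\ref{prop:four}. Hence $\dim R/R'\leq\epsilon$ by \eqref{eq:codim} and Lemma~\ref{lem:not4}.

Next we check that each $f\in P_3$ takes equal values on an exceptional pair. Any polynomial $\phi$ of degree $\leq3$ satisfies
\begin{align*}
\phi(l/2)&=\tfrac12\bigl(\phi(0)+\phi(l)\bigr)+\tfrac l8\bigl(\phi'(0)-\phi'(l)\bigr),\\
\phi(l)-\phi(0)&=\tfrac l2\bigl(\phi'(0)+\phi'(l)\bigr)-\tfrac{l^3}{12}\phi'''.
\end{align*}
For a loop of length $L$ at $v$, with third edge $e$, the first identity and Kirchhoff's law show that the value of $f$ at the midpoint is $f(v)-\frac L8f_e'$. For a circle with two vertices $v_1,v_2$ and third edges $e_1,e_2$, apply the second identity to the two arcs, oriented coherently, and subtract. The arcs have the same length $L/2$ and the same value of $f'''$, so Kirchhoff's law gives
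\[
f(v_1)-\tfrac L8f'_{e_1}=f(v_2)-\tfrac L8f'_{e_2}.
\]

Thus $R'$ is contained in the ring $R''\subseteq R$ of functions taking equal values on every exceptional pair. The $2\epsilon$ points involved are distinct, since two such points on the line of a bridge lie beyond its opposite ends, and none is a vertex. So $R''$ has codimension $\epsilon$, and $R'=R''$. This proves (2). The last assertions follow because $R$ contains all piecewise polynomial functions exactly when no vertex has genus $0$, and in that case $\epsilon=0$.
\end{proof}

\section{Galois sections}\label{s:sections}

In this section we prove Theorem~\ref{thm:sections}. For an edge $e$, write $j_e\colon\A^1_{\Q_\ell}\to\bH$ for the polynomial map extending the Kummer map along $e$. By Theorem~\ref{thm:closure}, the $\Q_\ell$-points of the Zariski closure are the points $j_e(t)$ with $t\in\Q_\ell$, or just the origin if $\Gamma$ has no edges.

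Enlarging $K$ only rescales the metric. We may therefore assume that $X$ has a stable model over $\mathcal O_K$ whose components, nodes, branches and cusps are all rational.

\subsection{Sections supported on an edge}

For an open characteristic subgroup $H\leq\Pi$, let $\Gamma_H$ be the stable reduction graph of the corresponding cover of $X_{\Kbar}$. We use the following standard facts about Galois covers of degree prime to $p$; see \cite{Sa} and \cite[\S2]{Mo}.
\begin{enumerate}
\item[(a)] The covers extend to admissible covers of stable models. The $\Gamma_H$ form an inverse system of graphs, with limit $\widetilde\Gamma$, on which $E$ acts over the trivial action on $\Gamma$. The group $\HH_1(\Gamma_H,\Z_\ell)$ is functorially a quotient of $H^{\mathrm{ab}}$.
\item[(b)] Let $Y_v/k$ be the component attached to a vertex $v$, with its nodes and cusps removed. The components attached to a vertex $\tilde v\in\widetilde\Gamma$ over $v$ form the universal pro-$\ell$ cover of $Y_{v,\bar k}$. So the stabiliser $D_{\tilde v}\leq E$ maps to the geometrically pro-$\ell$ fundamental group of $Y_v$, compatibly with $G_K\to G_k$, and this identifies $D_{\tilde v}\cap\Pi$ with $\Pi_v:=\pi_1^\ell(Y_{v,\bar k})$.
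\item[(c)] The points reducing to the interior of an edge $e$ form an open annulus or punctured disc. It has a coordinate $z$ over $K$ such that $\red(x)$ lies at distance $\val(z(x))$ along $e$. An edge $\tilde e$ over $e$ corresponds to the tower obtained by extracting all $\ell$-power roots of $z$, so its stabiliser is $D_{\tilde e}\cong\Z_\ell(1)\rtimes G_K$.
\end{enumerate}

For a finite extension $L/K$, Kummer theory and the valuation give an isomorphism $\val\colon\HH^1(G_L,\Q_\ell(1))\to\Q_\ell$, compatible with restriction. It maps $\HH^1(G_L,\Z_\ell(1))$ onto $e(L/K)^{-1}\Z_\ell$, where $e(L/K)$ is the ramification index.

\begin{lemma}\label{lem:edge}
A section $G_L\to D_{\tilde e}$ with class $\kappa\in\HH^1(G_L,\Z_\ell(1))$ has class $j_e(\val(\kappa))$ in $\bH$.
\end{lemma}

\begin{proof}
The inclusion $D_{\tilde e}\subseteq E$ gives an equivariant homomorphism from $\Q_\ell(1)$ to a twist of $U$. It induces a morphism of cohomology schemes
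\[
\A^1_{\Q_\ell}=\HH^1(G_L,\Q_\ell(1))\to\HH^1(G_L,U)\subseteq\bH
\]
which does not depend on $L$. Here we use that the affine space structure on $\HH^1(G_L,U)$ represents the cohomology presheaf \cite[Remark~2.2.7]{BD}. The section attached to an $L$-point $x$ of the annulus is conjugate to one in $D_{\tilde e}$ whose class is the Kummer class of $z(x)$. So our morphism agrees with $j_e$ at every rational number between $0$ and $l(e)$, and hence everywhere.
\end{proof}

\subsection{Fixed points of inertia}

Let $\sigma$ generate an $\ell$-Sylow subgroup $\Z_\ell$ of the inertia group of $K$. By the Frattini argument there is an arithmetic Frobenius $\varphi\in G_K$ with $\varphi\sigma\varphi^{-1}=\sigma^q$.

The next proposition combines two known ideas: the existence of a fixed vertex, as in the combinatorial section conjecture of Hoshi and Mochizuki \cite[\S1]{HM} (compare \cite{PS}), and Nakamura's characterisation of cuspidal inertia by weights \cite{Na}. We include a proof of the form we need.

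\begin{proposition}\label{prop:fixed}
Let $s\colon G_K\to E$ be a section. If $\Gamma$ has an edge, then $s(\sigma)$ fixes an edge of $\widetilde\Gamma$. If $\Gamma$ has no edge, then $s(\sigma)$ does not depend on $s$.
\end{proposition}

\begin{proof}
Put $\tau=s(\sigma)$ and $\psi=s(\varphi)$, and let $T\cong\Z_\ell$ be generated by $\tau$. Suppose that $\tau$ fixes no edge of $\widetilde\Gamma$. By compactness it fixes no edge of $\Gamma_H$ for all sufficiently small $H$, and we consider only such $H$.

We first show that $T$ fixes a vertex. Let $\widetilde V$ and $\widetilde B$ be the sets of vertices and of bounded edges of $\widetilde\Gamma$, the latter oriented by means of an orientation of $\Gamma$. Since $\varprojlim H^{\mathrm{ab}}=0$, fact (a) gives an exact sequence
\[
0\to\Z_\ell[[\widetilde B]]\xrightarrow{\ \partial\ }\Z_\ell[[\widetilde V]]\to\Z_\ell\to0.
\]
Its long exact sequence in $T$-homology contains the $\psi$-equivariant segment
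\[
\Z_\ell[[\widetilde V]]^T\otimes T\to T\to\Z_\ell[[\widetilde B/T]].
\]
Now $\psi$ acts on $T$ by $q$, whereas the last term is an inverse limit of free $\Z_\ell$-modules on which $\psi$ has finite order. So the second map is zero, and $\widetilde V$ carries a $T$-invariant $\Z_\ell$-valued measure of mass $1$. Non-trivial $T$-orbits in $\Gamma_H$ have size divisible by $\ell$. Hence $T$ fixes a vertex of each $\Gamma_H$, and so fixes some $\tilde v\in\widetilde V$.

This vertex is unique. If $\tilde v'$ were another, then $\tilde v-\tilde v'=\partial\eta$ for a unique, hence $T$-invariant, chain $\eta$. Take $H$ so that $\tilde v$ and $\tilde v'$ have different images in $\Gamma_H$. There $\eta$ is a combination of sums over $T$-orbits of edges, all of size divisible by $\ell$. The coefficient of a fixed vertex in its boundary is then divisible by $\ell$, a contradiction.

As $\psi$ normalises $T$, it follows that $\psi$ fixes $\tilde v$. Let $\gamma\in\Pi_v$ and $\bar\psi$ be the images of $\tau$ and $\psi$ in the fundamental group of $Y_v$, so that $\bar\psi\gamma\bar\psi^{-1}=\gamma^q$. Let $Y$ be the normalisation of the component attached to $\tilde v$ at level $H$, and put $Y'=Y/\langle\gamma\rangle$. The cover $Y'$ corresponds to the subgroup $H'\leq\Pi_v$ generated by $H\cap\Pi_v$ and $\gamma$. This subgroup is normalised by $\bar\psi$. So $Y'$ has a model over $k$ whose Frobenius acts by conjugation by $\bar\psi$ on the quotient $T_\ell\mathrm{Jac}(Y')$ of $H'$. By Weil's theorem $q$ is not an eigenvalue, so $\gamma$ maps to zero in this quotient.

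Consequently the cyclic cover $Y\to Y'$ has no non-trivial unramified subcover, and its Galois group is generated by the inertia groups at the nodes and cusps. It is a cyclic $\ell$-group. If $v$ meets an edge, then one of these inertia groups is the whole group, so $\tau$ fixes an edge of $\Gamma_H$, contrary to assumption. If $\Gamma$ has no edge, then the group is trivial for every $H$, so $\gamma=1$. In that case $D_{\tilde v}=E$, and $\tau$ is the unique lift of $\sigma$ with trivial image in the fundamental group of $Y_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Every $t\in\Q_\ell$ lies in $e(L/K)^{-1}\Z_\ell$ for some $L$. So by Lemma~\ref{lem:edge}, every point $j_e(t)$ is the class of a section over a finite extension. The origin is the class of the section attached to $b$.

Conversely, let $s$ be a section, which we may take to be defined over $K$. Since $X$ is semistable, inertia acts unipotently on $\mathrm{Lie}(U/W_{-n-1})$ for every $n$. By \cite[Lemma~2.1.7]{BD}, the class of a cocycle in $\HH^1(G_K,U)$ then depends only on its value at $\sigma$.

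If $\Gamma$ has no edge, Proposition~\ref{prop:fixed} shows that $s$ has the same class as $b$. Otherwise $s(\sigma)\in D_{\tilde e}=\Z_\ell(1)\rtimes G_K$ for some $\tilde e$. A Kummer cocycle of a uniformiser of $K$ sends $\sigma$ to a generator of $\Z_\ell(1)$. So for some $t\in\Z_\ell$, the section $G_K\to D_{\tilde e}$ given by $t$ times this cocycle agrees with $s$ at $\sigma$. By Lemma~\ref{lem:edge}, the class of $s$ is $j_e(t)$.
\end{proof}

\end{document}
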